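\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathscr P}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\LSI}{\mathrm{LSI}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\bz}{\mathbf z}
\allowdisplaybreaks

\title{\bf A Short Proof of Uniform Hypercontractivity for Non-equilibrium Kinetic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Huang, Kopfer, Monmarch\'e and Ren on partially dissipative kinetic SDEs, their McKean--Vlasov versions and the associated particle systems. The key argument is a dimension-free criterion: if a kinetic SDE with Lipschitz drift contracts the $L^2$-Wasserstein distance to some measure up to an additive error, of any size, then its semigroup is hypercontractive. Applied to one particle and then to $N$ particles, the criterion yields the log-Sobolev inequality and exponential ergodicity in relative entropy and Wasserstein distance, uniformly in $N$. Neither hypocoercivity nor any estimate on the invariant density is needed.
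\end{abstract}

\tableofcontents

\section{Introduction}

A particle with position $X_t$ and velocity $Y_t$, driven by a force $b$ and by a heat bath, follows the kinetic equation
\begin{equation}\label{sde}
\dd X_t=Y_t\,\dd t,\qquad \dd Y_t=b(X_t,Y_t)\,\dd t+\sigma\,\dd W_t .
\end{equation}
When $b(x,y)=-\nabla V(x)-y$ and $\sigma$ is scalar, the steady state is a Gibbs measure, and entropy decay follows from Villani's hypocoercivity theory \cite{Villani}. In this setting, see \cite{LL} for hypercontractivity and \cite{GLWZ,GM} for mean field systems. For a general force the steady state is not explicit. If the drift is dissipative at all distances, Wang \cite{W17} obtains hypercontractivity from a Harnack inequality. Log-Sobolev inequalities for other non-equilibrium models are proved in \cite{MW,Lu}.

We consider drifts which are dissipative only at large distances. Here a Wasserstein contraction between arbitrary initial laws is a delicate matter, see \cite{M26}. Nevertheless Huang, Kopfer, Monmarch\'e and Ren \cite{HKMR} proved hypercontractivity and exponential ergodicity in entropy and in $\W_2$, and treated weak mean field interactions uniformly in the number of particles. Their proof starts from the hyperboundedness and the log-Sobolev inequality of \cite{HKR}. It then uses the hypocoercive estimate of \cite{M25} to get decay in $L^2$, and two-sided heat kernel bounds to make the constants uniform in the measure argument. The particle system requires a further argument, which bounds positive and negative moments of the invariant density with respect to a product measure.

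We replace all these steps by one statement, Proposition \ref{key}: the \emph{defective} contraction
\[
\W_2(P_T^*\rho,\nu)\le \tfrac12\W_2(\rho,\nu)+D\qquad\text{for all }\rho
\]
implies hypercontractivity, with constants that do not involve the dimension. Since $D$ need not be small, a synchronous coupling verifies the hypothesis, both for one particle and for $N$ particles. The log-Sobolev inequality comes out at the end instead of being an input. The proof of the criterion needs only the Gaussian log-Sobolev inequality, the Otto--Villani theorem, Girsanov's theorem with a bounded drift and Riesz--Thorin interpolation.

Several ingredients are borrowed. Step 1 of that proof is Marton's argument for contracting chains \cite{Marton,DGW}; a version with a defect was recently given by Pedrotti \cite{Ped}. Step 2 is a form of Wang's passage from Harnack inequalities to hyperboundedness \cite{W97}, with Gaussian integrability replaced by a transport inequality in the spirit of \cite{BGL}. Step 3 is a quantitative instance of the uniform positivity method of \cite{Aida,Hino} (see \cite{Gluck} for a general qualitative result), and Step 4 is due to Glimm \cite{Glimm}. The coupling in Lemma \ref{coupling} comes from \cite{GW}, the splitting of a distribution dependent noise from \cite{HW}, and the reference drift \eqref{hatb} from \cite{HKMR}. Lemma \ref{conseq} collects arguments from \cite{W17,MW,RW,HKMR}. We prove everything we use from these works. Our contribution is the dimension-free criterion and the reduction of all three theorems to it.

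Section \ref{sec:main} states the three theorems, and Section \ref{sec:proofs} proves them.

\section{Main results}\label{sec:main}

We write $\PP$ for the probability measures on the Euclidean space at hand, $\PP_2$ for those with a finite second moment, $\W_2$ for the $L^2$-Wasserstein distance and $\Ent(\rho|\mu)$ for the relative entropy. For $f\ge0$, put $\Ent_\mu(f)=\mu(f\log f)-\mu(f)\log\mu(f)$. We say that $\mu$ satisfies $\LSI(C)$ if
\[
\Ent_\mu(f^2)\le C\mu(|\nabla f|^2),\qquad f\in C_b^1 .
\]
By truncation, this extends to all $C^1$ functions in $L^2(\mu)$.

\subsection{Exponential ergodicity for classical kinetic SDEs}

Let $b:\R^{2d}\to\R^d$ and $\sigma\in\R^d\otimes\R^n$, and let $W$ be an $n$-dimensional Brownian motion. We write $z=(x,y)$ and $Z_t=(X_t,Y_t)$.
\begin{enumerate}
\item[{\bf(B)}] The map $b$ is $K_b$-Lipschitz, and $\delta_2\le\sigma\sigma^*\le\delta_1$ with $\delta_2>0$. For some $\theta,r,R>0$ and $r_0\in(-1,1)$, whenever $|z-\bar z|\ge R$,
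\[
\langle r^2(x-\bar x)+rr_0(y-\bar y),y-\bar y\rangle+\langle y-\bar y+rr_0(x-\bar x),b(z)-b(\bar z)\rangle\le-\theta|z-\bar z|^2 .
\]
\end{enumerate}
Let $P_t$ be the semigroup of \eqref{sde}, and let $P_t^*\rho$ be the law of $Z_t$ when $Z_0$ has law $\rho$. The adjoint $P_t^\dagger$ and the norms $\|\cdot\|_p$ and $\|\cdot\|_{p\to q}$ refer to the invariant measure.

\begin{thm}\label{thm1}
Under {\bf(B)}, equation \eqref{sde} has exactly one invariant probability measure $\mu$, and $\mu\in\PP_2$. There are $t_1,C_0,c,\lambda>0$, depending only on $K_b,\theta,r,r_0,R,\delta_1,\delta_2$, such that $\mu$ satisfies $\LSI(C_0)$ and
\begin{align}
&\|P_{t_1}\|_{2\to4}=\|P_{t_1}^\dagger\|_{4/3\to2}=1,\label{hyper}\\
&\Ent(P_t^*\rho|\mu)\le c\,\e^{-2\lambda t}\Ent(\rho|\mu),&& t\ge0,\ \rho\in\PP,\label{ent}\\
&\W_2(P_t^*\rho,\mu)\le c\,\e^{-\lambda t}\W_2(\rho,\mu),&& t\ge0,\ \rho\in\PP_2.\label{w2}
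\end{align}
\end{thm}

\begin{exa}
Let $b(x,y)=-x-y+F(x,y)$ with $F\neq0$ bounded and Lipschitz, and let $\sigma=I$. Then {\bf(B)} holds with $r^2=3/2$, $rr_0=1/2$, $\theta=1/4$ and $R=9\|F\|_\infty$. Hence the rates depend only on $\|F\|_\infty$ and the Lipschitz constant of $F$.
\end{exa}

\subsection{Exponential ergodicity for McKean--Vlasov SDEs}

Now let $b$ and $\sigma$ also depend on a measure $\gamma\in\PP_2(\R^{2d})$.
\begin{enumerate}
\item[{\bf(C)}] The pairs $(b(\cdot,\gamma),\sigma(\gamma))$ satisfy {\bf(B)} with constants independent of $\gamma$, and for all $z,\gamma,\bar\gamma$,
\[
|b(z,\gamma)-b(z,\bar\gamma)|+\|\sigma(\gamma)-\sigma(\bar\gamma)\|_{HS}\le K_I\W_2(\gamma,\bar\gamma).
\]
\end{enumerate}
As the coefficients are Lipschitz, the equation
\begin{equation}\label{mv}
\dd X_t=Y_t\,\dd t,\qquad \dd Y_t=b(Z_t,\mu_t)\,\dd t+\sigma(\mu_t)\,\dd W_t,\qquad \mu_t=\mathrm{Law}(Z_t),
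\end{equation}
is well-posed in $\PP_2$, with locally bounded second moments.

\begin{thm}\label{thm2}
Assume {\bf(C)}. There are $K_*,c,\lambda>0$, depending only on $K_b,\theta,r,r_0,R,\delta_1,\delta_2$, with the following property. If $K_I\le K_*$, then \eqref{mv} has exactly one stationary law $\bar\mu\in\PP_2$, and for all $\mu_0\in\PP_2$,
\begin{align}
&\W_2(\mu_t,\bar\mu)\le c\,\e^{-\lambda t}\W_2(\mu_0,\bar\mu),&&t\ge0,\label{mvw2}\\
&\Ent(\mu_t|\bar\mu)\le c\,\e^{-2\lambda t}\Ent(\mu_0|\bar\mu),&&t\ge1.\label{mvent}
\end{align}
\end{thm}

\subsection{Uniform in $N$ exponential ergodicity for the particle system}

Let $\sigma$ be constant and let $W^1,\dots,W^N$ be independent Brownian motions. Denote by $P_t^N$ the semigroup of
\begin{equation}\label{ps}
\dd X_t^i=Y_t^i\,\dd t,\qquad \dd Y_t^i=b\Big(Z_t^i,\frac1N\sum_{j=1}^N\delta_{Z_t^j}\Big)\dd t+\sigma\,\dd W_t^i,\qquad 1\le i\le N.
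\end{equation}

\begin{thm}\label{thm3}
Assume {\bf(C)}. There are $K_*,t_1,C_0,c,\lambda>0$, depending only on $d,K_b,\theta,r,r_0,R,\delta_1,\delta_2$, with the following property. If $K_I\le K_*$, then for every $N\ge1$ the system \eqref{ps} has exactly one invariant probability measure $\mu^N$. It belongs to $\PP_2$ and satisfies $\LSI(C_0)$, and \eqref{hyper}--\eqref{w2} hold for $(P_t^N,\mu^N)$.
\end{thm}

\begin{rem}
These statements contain the three main theorems of \cite{HKMR}. They add that the constants in Theorems \ref{thm1} and \ref{thm2} do not depend on $d$. The proof shows the same for $K_*$ in Theorem \ref{thm3}. We make no attempt to optimize the rates.
\end{rem}

\section{Proof of the main theorems}\label{sec:proofs}

We first state the key result. Until the end of Section \ref{sec:key} we consider \eqref{sde} on $\R^{2m}$, with $m$ arbitrary, and we assume only that
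\begin{equation}\label{standing}
b\text{ is $K$-Lipschitz},\qquad 0<\delta_2\le\sigma\sigma^*\le\delta_1 .
\end{equation}

\begin{prop}\label{key}
Suppose that for some $\nu\in\PP_2$, $T>0$ and $D\ge0$,
\begin{equation}\label{defect}
\W_2(P_T^*\rho,\nu)\le\tfrac12\W_2(\rho,\nu)+D,\qquad\rho\in\PP_2 .
\end{equation}
Then $P_t$ has an invariant probability measure $\mu\in\PP_2$, and $\|P_{t_1}\|_{2\to4}=1$ for some $t_1>0$ depending only on $K,\delta_1,\delta_2,T,D$.
\end{prop}

\begin{lem}\label{conseq}
Suppose that $\mu\in\PP_2$ is invariant and $\|P_{t_1}\|_{2\to4}=1$. Then $\mu$ is the only invariant probability measure, and $\LSI(C_0)$ and \eqref{hyper}--\eqref{w2} hold with $C_0,c,\lambda$ depending only on $K,\delta_1,\delta_2,t_1$.
\end{lem}

We use the following classical facts. Both $\W_2^2$ and $\Ent(\cdot|\cdot)$ are jointly convex and weakly lower semicontinuous. Relative entropy decreases under Markov kernels, and $\rho(g)\le\Ent(\rho|\mu)+\log\mu(\e^g)$ for bounded $g$, with equality when $\rho\propto\e^g\mu$. The standard Gaussian measure satisfies $\LSI(2)$ in every dimension \cite{Gross}. Finally, if a probability measure $\mu$ on a Euclidean space satisfies $\LSI(C)$, then
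\begin{equation}\label{OV}
\mathrm{Var}_\mu(g)\le\tfrac C2\,\mathrm{Lip}(g)^2,\qquad \W_2(\rho,\mu)^2\le C\,\Ent(\rho|\mu)
\end{equation}
for all real Lipschitz $g$ and all $\rho\in\PP$. These are the Poincar\'e inequality and the Otto--Villani theorem \cite{OV,BGL,Gozlan}.

We call a function \emph{regular} if it is measurable and lies between two positive constants. By truncation, every probability density $F$ with respect to $\mu$ is an $L^1(\mu)$ limit of regular densities whose entropies converge to $\Ent_\mu(F)$. Together with lower semicontinuity, this reduces the entropy bounds below to regular densities.

\subsection{Finite time estimates}

The vector field $z\mapsto(y,b(z))$ is Lipschitz with constant $L=K+1$. Using the same noise for two solutions, we get
\begin{equation}\label{gronwall}
\W_2(P_t^*\rho,P_t^*\rho')\le\e^{Lt}\W_2(\rho,\rho').
\end{equation}
Consider next the Euler approximation of $Z_t$ with $k$ steps, started at $z$. It is a function of $k$ normalized Brownian increments, which form a standard Gaussian vector. By the discrete Gronwall lemma and the Cauchy--Schwarz inequality, this function is $\sqrt{\delta_1t}\,\e^{Lt}$-Lipschitz. Applying the Gaussian log-Sobolev inequality and letting $k\to\infty$, we find that
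\begin{equation}\label{local}
P_t(z,\cdot)\text{ satisfies }\LSI(\alpha_t),\qquad\alpha_t=2\delta_1t\,\e^{2Lt}.
\end{equation}

The last estimate is a Harnack inequality. The extra generality of the next lemma serves only for \eqref{mvent}.

\begin{lem}\label{coupling}
Fix $t>0$. For $i=1,2$, let $\pi^i$ be the law of $Z^i_t$, where
\[
\dd X^i_s=Y^i_s\,\dd s,\qquad\dd Y^i_s=b^i_s(Z^i_s)\,\dd s+\sigma\,\dd W_s+\dd\xi^i_s,\qquad Z^i_0=z^i .
\]
Here $b^i$ is measurable, $b_s^i$ is $K$-Lipschitz, $b^i_s(0)$ is bounded on $[0,t]$, and $\xi^i$ is a deterministic continuous path with $\xi^i_0=0$. Put $\ell^2=|z^1-z^2|^2+\|b^1-b^2\|_\infty^2+\|\xi^1-\xi^2\|_\infty^2$. There is $\beta_t$, depending only on $t,K,\delta_2$, such that for all bounded measurable $f$,
\[
\pi^2(f)^2\le\e^{\beta_t\ell^2}\pi^1(f^2),\qquad\Ent(\pi^2|\pi^1)\le\beta_t\ell^2 .
\]
\end{lem}

\begin{proof}
Let $\zeta=\xi^2-\xi^1$. Let $\psi$ be the $\R^m$-valued polynomial of degree at most two with
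\[
\psi_0=y^2-y^1,\qquad\psi_t=-\zeta_t,\qquad\int_0^t(\psi_s+\zeta_s)\,\dd s=x^1-x^2 .
\]
The path $\Delta_s=\big(x^2-x^1+\int_0^s(\psi+\zeta),\ \psi_s+\zeta_s\big)$ joins $z^2-z^1$ to $0$. Moreover $|\Delta_s|+|\psi'_s|\le C_t\ell$, where $C_t$ depends only on $t$. The process $Z^1+\Delta$ solves the second equation with $W$ replaced by $W+\int_0^\cdot u_s\,\dd s$, where
\[
u_s=\sigma^*(\sigma\sigma^*)^{-1}\big[\psi'_s+b^1_s(Z^1_s)-b^2_s(Z^1_s+\Delta_s)\big].
\]
We have $t|u_s|^2\le\beta_t\ell^2$ for a suitable $\beta_t$. Thus $\mathcal E=\exp(-\int_0^t\langle u_s,\dd W_s\rangle-\frac12\int_0^t|u_s|^2\dd s)$ satisfies $\E\mathcal E^2\le\e^{\beta_t\ell^2}$. Since $\Delta_t=0$, Girsanov's theorem gives $\pi^2(f)=\E[\mathcal Ef(Z^1_t)]$, and the first bound follows from the Cauchy--Schwarz inequality. That bound says that $h=\dd\pi^2/\dd\pi^1$ exists and $\pi^1(h^2)\le\e^{\beta_t\ell^2}$. The second follows from $\pi^2(\log h)\le\log\pi^2(h)=\log\pi^1(h^2)$.
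\end{proof}

Take $b^1=b^2=b$ and $\xi^1=\xi^2=0$. The first bound applied to $f^{p/2}$, and the second combined with convexity, give
\begin{align}
&(P_tf(z))^p\le\e^{\beta_t|z-\bar z|^2}P_tf^p(\bar z),\qquad p\ge2,\ f\text{ regular},\label{harnack}\\
&\Ent(P_t^*\rho|P_t^*\rho')\le\beta_t\W_2(\rho,\rho')^2.\label{logharnack}
\end{align}

\subsection{From defective contraction to hypercontractivity}\label{sec:key}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{defect} and \eqref{gronwall}, the second moment of $P_t^*\delta_0$ is bounded in $t$. As $P_t$ is Feller, the Krylov--Bogoliubov argument gives an invariant $\mu\in\PP_2$. Taking $\rho=\mu$ in \eqref{defect} shows that $\W_2(\mu,\nu)\le2D$. Hence $w(\rho):=\W_2(\rho,\mu)$ satisfies
\begin{equation}\label{iter}
w(P_T^*\rho)\le\tfrac12w(\rho)+4D,\qquad w(P_{kT}^*\rho)\le2^{-k}w(\rho)+8D .
\end{equation}

For regular $F$, $\rho\in\PP_2$ and $s>0$, define a probability measure $\rho^F$ by $\rho^F(g)=\rho\big(P_s(Fg)/P_sF\big)$. Then
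\begin{equation}\label{tilt}
\W_2(\rho^F,P_s^*\rho)^2\le\alpha_s\big[\rho^F(\log F)-\rho(\log P_sF)\big].
\end{equation}
Indeed, for $\rho=\delta_z$ the bracket equals $\Ent(\rho^F|P_s(z,\cdot))$, so \eqref{local} and \eqref{OV} apply. The general case follows by convexity of $\W_2^2$.

\medskip
\noindent{\bf(Step 1: A defective Talagrand inequality)} We claim that
\begin{equation}\label{dT2}
w(\rho)\le2\sqrt{\alpha_T\Ent(\rho|\mu)}+8D,\qquad\rho\in\PP .
\end{equation}
Let $F$ be a regular probability density and put $F_k=P_{kT}F$. With $s=T$ and $\rho=F_1\mu$ we have $\rho^F=F\mu$, and the bracket in \eqref{tilt} is $\Ent_\mu(F)-\Ent_\mu(F_1)\le\Ent_\mu(F)$. By \eqref{iter},
\[
w(F\mu)\le\sqrt{\alpha_T\Ent_\mu(F)}+\tfrac12w(F_1\mu)+4D .
\]
Now iterate. We have $\Ent_\mu(F_k)\le\Ent_\mu(F)$, and $w(F_k\mu)$ is bounded in $k$ because $F_k\le\sup F$. This proves \eqref{dT2}.

\medskip
\noindent{\bf(Step 2: Hyperboundedness)} Fix an integer $k\ge1$ with $4^k\ge32\alpha_T\beta_1$, put $s=kT$, and fix an integer $p\ge\max(4,2\alpha_s\beta_1)$. Let $f$ be regular with $\mu(f^p)=1$. Put $F=P_1f$, and let $\rho\propto(P_sF)^{2p}\mu$ be a probability measure.

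Take logarithms in \eqref{harnack} with $t=1$, and integrate against an optimal coupling of $\rho^F$ and $\mu$. Since $\mu(\log P_1f^p)\le\log\mu(f^p)=0$, we get $p\,\rho^F(\log F)\le\beta_1w(\rho^F)^2$. By \eqref{tilt}, the choice of $p$ and the triangle inequality,
\[
p\,\rho(\log P_sF)\le\beta_1w(\rho^F)^2-2\beta_1\W_2(\rho^F,P_s^*\rho)^2\le2\beta_1w(P_s^*\rho)^2 .
\]
By \eqref{iter} and \eqref{dT2}, $w(P_s^*\rho)\le2^{1-k}\sqrt{\alpha_T\Ent(\rho|\mu)}+16D$. The choice of $k$ now gives
\[
\log\mu\big((P_{s+1}f)^{2p}\big)=2p\,\rho(\log P_sF)-\Ent(\rho|\mu)\le2048\beta_1D^2 .
\]
Therefore $\|P_{s+1}\|_{p\to2p}\le M^{1/p}$, where $M=\exp(1024\beta_1D^2)$.

We interpolate this with $\|P_{s+1}\|_{1\to1}=1$. For $q\in[2,4]$, let $\vartheta=(1-\frac1q)/(1-\frac1p)\in[\frac12,1]$. The Riesz--Thorin theorem gives $\|P_{s+1}\|_{q\to\tilde q}\le M^{1/p}$, with $\frac1{\tilde q}=\frac1q-\frac\vartheta{2p}\le\frac1q-\frac1{4p}$. At most $p$ such steps lead from $L^2$ to $L^4$. So, with $t_0=p(s+1)$,
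\begin{equation}\label{hb}
\|P_{t_0}^\dagger\|_{4/3\to2}=\|P_{t_0}\|_{2\to4}\le M .
\end{equation}

\medskip
\noindent{\bf(Step 3: Contraction in $L^2$)} Let $\mu(f)=0$ and $\|f\|_2=1$, and put $a=\mu(f^+)=\mu(f^-)$. If $a\le1/(4M^2)$, then by \eqref{hb} and H\"older's inequality,
\[
\|P_{t_0}^\dagger f\|_2^2\le M^2\|f\|_{4/3}^2\le M^2\|f\|_1\|f\|_2\le\tfrac12 .
\]
Otherwise, the probability measures $\rho^\pm=a^{-1}f^\pm\mu$ satisfy $\Ent(\rho^\pm|\mu)\le\log\mu((f^\pm/a)^2)\le2\log(4M^2)$. By \eqref{dT2}, $w(\rho^\pm)\le D_1:=2\sqrt{2\alpha_T\log(4M^2)}+8D$. Since $t_0\ge1$, \eqref{logharnack} yields
\[
H:=\Ent(P_{t_0}^*\rho^+|P_{t_0}^*\rho^-)\le4\beta_1D_1^2 .
\]
The densities of $P_{t_0}^*\rho^\pm$ are $g_\pm=a^{-1}P_{t_0}^\dagger f^\pm$. Jensen's inequality, used twice, gives $\mu(g_+g_-)\ge\mu(\sqrt{g_+g_-})^2\ge\e^{-H}$. Hence
\[
\|P_{t_0}^\dagger f\|_2^2=\|P_{t_0}^\dagger f^+\|_2^2+\|P_{t_0}^\dagger f^-\|_2^2-2a^2\mu(g_+g_-)\le1-\frac{\e^{-4\beta_1D_1^2}}{8M^4}=:\kappa^2 .
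\]
As $\kappa^2\ge\frac12$, the operator $P_{t_0}^\dagger$ has norm at most $\kappa<1$ on centered functions in $L^2(\mu)$. By duality, so does $P_{t_0}$.

\medskip
\noindent{\bf(Step 4: Hypercontractivity)} Choose $j$ with $M\kappa^j\le\frac12$ and put $t_1=(j+1)t_0$. Write $f\in L^2(\mu)$ as $f=a+g$ with $a=\mu(f)$. Then $u=P_{t_1}g$ is centered and $\|u\|_4\le\frac12\|g\|_2$. Using $4au^3\le2a^2u^2+2u^4$, we obtain
\[
\|P_{t_1}f\|_4^4\le a^4+8a^2\|u\|_2^2+3\|u\|_4^4\le\big(a^2+4\|u\|_4^2\big)^2\le\|f\|_2^4 .
\]
Constant functions give equality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conseq}]
Duality gives \eqref{hyper}. Let $(U,p,q)$ be either $(P_{t_1},2,4)$ or $(P_{t_1}^\dagger,\frac43,2)$. Let $f$ be a regular probability density and put $g=U^\dagger f$. Then $\mu((Ug^{1/p})^q)\le1$, so Jensen's inequality and the variational bound for the entropy give
\[
\Ent_\mu(g)=\mu(f\,U\log g)\le\frac pq\,\mu\Big(f\log\big(Ug^{1/p}\big)^q\Big)\le\frac pq\Ent_\mu(f).
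\]
The first choice of $U$ shows that $P_{t_1}^*$ at least halves $\Ent(\cdot|\mu)$. This proves \eqref{ent} with $c=2$ and $\lambda=\frac{\log2}{2t_1}$. The second choice, together with \eqref{local}, gives for $f\in C_b^1$
\[
\Ent_\mu(f^2)=\int\Ent_{P_{t_1}(z,\cdot)}(f^2)\,\mu(\dd z)+\Ent_\mu(P_{t_1}f^2)\le\alpha_{t_1}\mu(|\nabla f|^2)+\tfrac23\Ent_\mu(f^2).
\]
This is $\LSI(C_0)$ with $C_0=3\alpha_{t_1}$. For $t\ge1$, \eqref{OV}, \eqref{ent} and \eqref{logharnack} imply
\[
\W_2(P_t^*\rho,\mu)^2\le2C_0\e^{-2\lambda(t-1)}\Ent(P_1^*\rho|\mu)\le2C_0\beta_1\e^{-2\lambda(t-1)}\W_2(\rho,\mu)^2 .
\]
For $t\le1$ we use \eqref{gronwall}, and \eqref{w2} follows after enlarging $c$. In particular $P_t(z,\cdot)\to\mu$ weakly for every $z$, so there is no other invariant probability measure.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $0<a_-\le a_+$ be the extreme eigenvalues of
\[
A=\begin{pmatrix}r^2I&rr_0I\\ rr_0I&I\end{pmatrix},
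\]
and put $L=K_b+1$. Let $\Delta_t$ be the difference of two solutions of \eqref{sde} with the same noise. We use {\bf(B)} when $|\Delta_t|\ge R$ and the Lipschitz bound otherwise, to get
\[
\frac12\frac{\dd}{\dd t}\langle\Delta_t,A\Delta_t\rangle\le-\theta|\Delta_t|^2+(\theta+La_+)R^2 .
\]
Hence $|\Delta_t|\le\sqrt{a_+/a_-}\,\big(\e^{-\theta t/a_+}|\Delta_0|+R\sqrt{1+La_+/\theta}\big)$. So there are $T$ and $D$, depending only on $K_b,\theta,r,r_0,R$, such that
\[
\W_2(P_T^*\rho,P_T^*\rho')\le\tfrac12\W_2(\rho,\rho')+D,\qquad\rho,\rho'\in\PP_2 .
\]
With $\rho'=\delta_0$, this gives \eqref{defect} for $\nu=\delta_0$ and the defect $D+\W_2(P_T^*\delta_0,\delta_0)$. Thus an invariant $\mu\in\PP_2$ exists. With $\rho'=\mu$, it gives \eqref{defect} for $\nu=\mu$ and the defect $D$ itself. Proposition \ref{key} and Lemma \ref{conseq} complete the proof.\qed

\subsection{Proof of Theorem \ref{thm2}}

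For $\gamma\in\PP_2$, let $P^\gamma_t$ and $\Phi(\gamma)$ be the semigroup and the invariant measure of \eqref{sde} with coefficients $b(\cdot,\gamma)$ and $\sigma(\gamma)$. Theorem \ref{thm1} applies with constants $C_0,c_0\ge1$ and $\lambda_0>0$ that do not depend on $\gamma$. Fix $T\ge1$ with $c_0\e^{-\lambda_0T}\le\frac14$. Choose $K_*\le1$ such that, for $K_I\le K_*$,
\[
\varepsilon:=(T+\sqrt T)\e^{(K_b+1)T}K_I\le\frac1{8c_0}.
\]

\noindent{\bf(Step 1: The stationary law and decay in $\W_2$)} Let $(\gamma_s)_{s\le T}$ be a $\W_2$-continuous curve. Let $\rho_t$ be the law of the solution with coefficients $b(\cdot,\gamma_s),\sigma(\gamma_s)$ and initial law $\rho_0\in\PP_2$. We couple it synchronously with the solution for the fixed measure $\gamma$, from the same initial value. Gronwall's lemma gives $\W_2(\rho_t,(P_t^\gamma)^*\rho_0)\le\varepsilon\sup_{s\le T}\W_2(\gamma_s,\gamma)$. Therefore
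\begin{equation}\label{stab}
\W_2(\rho_t,\Phi(\gamma))\le c_0\e^{-\lambda_0t}\W_2(\rho_0,\Phi(\gamma))+\varepsilon\sup_{s\le T}\W_2(\gamma_s,\gamma),\qquad t\le T .
\end{equation}
Taking $\gamma_s\equiv\bar\gamma$, $\rho_0=\Phi(\bar\gamma)$ and $t=T$, we see that $\Phi$ is $\frac16$-Lipschitz on the complete space $(\PP_2,\W_2)$. Its unique fixed point $\bar\mu$ is the unique stationary law in $\PP_2$.

Next take $\gamma_s=\rho_s=\mu_s$ and $\gamma=\bar\mu$ in \eqref{stab}. This gives first
\begin{equation}\label{Lambda}
\Lambda:=\sup_{s\le T}\W_2(\mu_s,\bar\mu)\le2c_0\W_2(\mu_0,\bar\mu),
\end{equation}
and then $\W_2(\mu_T,\bar\mu)\le\frac12\W_2(\mu_0,\bar\mu)$. Iteration proves \eqref{mvw2}.

\medskip
\noindent{\bf(Step 2: Decay in entropy)} Put $\Gamma(\gamma)=\big(\sigma\sigma^*(\gamma)-\frac{\delta_2}2I\big)^{1/2}$. For symmetric matrices $U,V\ge aI$ with $a>0$,
\[
\mathrm{tr}\big[(U-V)(U^2-V^2)\big]=\mathrm{tr}\big[(U-V)(U+V)(U-V)\big]\ge2a\|U-V\|_{HS}^2 ,
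\]
so $\|U-V\|_{HS}\le\|U^2-V^2\|_{HS}/(2a)$. Hence $\|\Gamma(\gamma)-\Gamma(\bar\gamma)\|_{HS}\le\sqrt{2\delta_1/\delta_2}\,K_I\W_2(\gamma,\bar\gamma)$.

Let $B,B'$ be independent $d$-dimensional Brownian motions, and set
\[
\xi^1_t=\Gamma(\bar\mu)B'_t,\qquad\xi^2_t=\int_0^t\Gamma(\mu_s)\,\dd B'_s .
\]
The noise terms in \eqref{mv} started from $\bar\mu$ and from $\mu_0$ are centered Gaussian processes. Comparing covariances, they have the same laws as $\sqrt{\delta_2/2}\,B+\xi^1$ and $\sqrt{\delta_2/2}\,B+\xi^2$ respectively. Let $(z^1,z^2)$ be an optimal coupling of $(\bar\mu,\mu_0)$, independent of $(B,B')$. Conditionally on $(z^1,z^2,B')$, apply Lemma \ref{coupling} on $[0,1]$ with $b^1_s=b(\cdot,\bar\mu)$, $b^2_s=b(\cdot,\mu_s)$ and diffusion matrix $\sqrt{\delta_2/2}\,I$. Convexity of the entropy, Doob's inequality and \eqref{Lambda} give
\[
\Ent(\mu_1|\bar\mu)\le C\,\E\ell^2\le C\Big(\W_2(\mu_0,\bar\mu)^2+\Big(1+\frac{8\delta_1}{\delta_2}\Big)K_I^2\Lambda^2\Big)\le C'\,\W_2(\mu_0,\bar\mu)^2 ,
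\]
where $C,C'$ depend only on the constants in {\bf(B)}. For $t\ge1$, apply this with $\mu_{t-1}$ in place of $\mu_0$ and use \eqref{mvw2}. Since $\bar\mu=\Phi(\bar\mu)$ satisfies $\LSI(C_0)$, \eqref{OV} then gives \eqref{mvent}.\qed

\subsection{Proof of Theorem \ref{thm3}}

Assume $K_I\le\min\{1,\theta/(2\sqrt{1+r^2})\}$. All constants below are independent of $N$ and $K_I$. For $\bz=(z_1,\dots,z_N)$, put $b^N_i(\bz)=b(z_i,\frac1N\sum_j\delta_{z_j})$. The empirical measure is an $N^{-1/2}$-Lipschitz function of $\bz$ with values in $(\PP_2,\W_2)$. Hence \eqref{ps} is an equation of the form \eqref{sde} on $\R^{2dN}$, and it satisfies \eqref{standing} with $K=K_b+1$. Put $L=K+1$. By Proposition \ref{key} and Lemma \ref{conseq}, it suffices to prove \eqref{defect} for $P^N$ with $T$ and $D$ independent of $N$.

\subsubsection{The reference system}

Define
\begin{equation}\label{hatb}
\hat b(z,\gamma)=\int b^N_1(z,z_2,\dots,z_N)\,\gamma(\dd z_2)\cdots\gamma(\dd z_N).
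\end{equation}
Coupling the integration variables optimally shows that $\hat b$ is $K_I$-Lipschitz in $\gamma$. Moving $z$ to $\bar z$ inside the empirical measure changes $b$ by at most $K_I|z-\bar z|$. So $\hat b$ satisfies {\bf(C)} with $(K_b,\theta)$ replaced by $(K,\theta/2)$.

For small $K_I$, Theorem \ref{thm2} provides $\nu\in\PP_2$ which is invariant for \eqref{sde} with drift $\hat b(\cdot,\nu)$. By Theorem \ref{thm1}, the semigroup of this equation has norm one from $L^2(\nu)$ to $L^4(\nu)$ at some time independent of $N$. Let $Q_t$ be the semigroup of $N$ independent copies, and put $\Pi=\nu^{\otimes N}$.

The norm bound passes to tensor products: apply it in one variable at a time, and exchange the norms by Minkowski's inequality $\big\|\|g\|_{L^2(\dd z)}\big\|_{L^4(\dd z')}\le\big\|\|g\|_{L^4(\dd z')}\big\|_{L^2(\dd z)}$. The product system also satisfies \eqref{standing}. Lemma \ref{conseq} therefore gives $C_1$ and $T$ such that $\Pi$ satisfies $\LSI(C_1)$ and
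\begin{equation}\label{ref}
\W_2(Q_T^*\rho,\Pi)\le\tfrac14\W_2(\rho,\Pi),\qquad\rho\in\PP_2 .
\end{equation}

\subsubsection{Defective contraction for the particle system}

Let $G_i(\bz)=b^N_i(\bz)-\hat b(z_i,\nu)$ and $G=(G_i)_{i\le N}$. For fixed $z_i$, the map $G_i$ is $K_I/\sqrt N$-Lipschitz in the other variables, and by \eqref{hatb} it is centered under $\nu^{\otimes(N-1)}$. This measure is a marginal of $\Pi$, so it satisfies $\LSI(C_1)$.

Let $\Ent(\rho|\Pi)<\infty$, and put $H_i(z_i)=\Ent(\rho(\cdot|z_i)\,|\,\nu^{\otimes(N-1)})$. We apply the first inequality in \eqref{OV} to the $d$ components of $G_i$, and the second to $\rho(\cdot|z_i)$. This gives
\[
\|G_i\|_{L^2(\rho(\cdot|z_i))}\le\frac{K_I}{\sqrt N}\Big(\sqrt{C_1d/2}+\sqrt{C_1H_i(z_i)}\Big).
\]
By the chain rule, the $\rho$-average of $H_i$ is at most $\Ent(\rho|\Pi)$. Squaring, integrating and summing over $i$, we obtain
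\begin{equation}\label{G}
\|G\|_{L^2(\rho)}^2\le C_1K_I^2\big(d+2\,\Ent(\rho|\Pi)\big).
\end{equation}

Now fix $\rho\in\PP_2$, put $w=\W_2(\rho,\Pi)$, and let $\tau\in(0,1]$. For $s\ge\tau$, \eqref{logharnack} gives $\Ent(Q_s^*\rho|\Pi)\le\beta_\tau w^2$, and we use \eqref{G}. For $s\le\tau$, we use \eqref{G} with $\rho=\Pi$, together with \eqref{gronwall} and the fact that $G$ is $2L$-Lipschitz. In this way,
\[
\|G\|_{L^2(Q_s^*\rho)}\le K_I\sqrt{C_1d}+
\begin{cases}
2L\e^Lw,&s\le\tau,\\
K_I\sqrt{2C_1\beta_\tau}\,w,&s\ge\tau.
\end{cases}
\]
Run the particle system $\mathbf Z$ and the reference system $\hat{\mathbf Z}$ with the same noise and the same initial value, of law $\rho$. Gronwall's lemma gives $|\mathbf Z_T-\hat{\mathbf Z}_T|\le\e^{LT}\int_0^T|G(\hat{\mathbf Z}_s)|\,\dd s$. Combining this with \eqref{ref} and $K_I\le1$, we get
\[
\W_2\big((P_T^N)^*\rho,\Pi\big)\le\Big(\frac14+2L\e^{L(T+1)}\tau+T\e^{LT}\sqrt{2C_1\beta_\tau}\,K_I\Big)w+T\e^{LT}\sqrt{C_1d}.
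\]
Choose first $\tau$ and then $K_*$ so that the second and third terms in the bracket are each at most $\frac18$ for $K_I\le K_*$. This is \eqref{defect} with reference measure $\Pi$ and $D=T\e^{LT}\sqrt{C_1d}$, and the theorem follows.\qed

\end{document}
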